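# The null condition at a degenerate horizon: global existence, sharp decay and the Aretakis instability on extremal Reissner–Nordström

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove small data global existence, without symmetry, for semilinear wave systems on extremal Reissner–Nordström whose nonlinearity vanishes on the conormal bundle of the event horizon up to $O(|\psi|^2)$. This class contains scale-critical terms outside the previous theory. We obtain the sharp decay rate $1/v$, a self-similar asymptotic profile, and the leading asymptotics of higher transversal derivatives on the horizon. For stationary analytic scalar equations, our horizon condition is also necessary for these conclusions.

## 1. Introduction

Normalize the mass to $1$, so that
$$g=-D\,dv^2+2\,dv\,dr+r^2d\omega^2,\qquad D=(1-1/r)^2,\qquad \mathcal H^+=\{r=1\}.$$
We study
$$\Box_g\psi=F(p,\psi,d\psi),\qquad \psi(p)\in\mathbb R^d. \tag{1.1}$$
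A bar denotes the spherical mean. The *Aretakis charge* is $H(v)=\overline{\partial_r(r\psi)}\,|_{r=1}$.

### Known results

For linear waves, Aretakis [1] showed that $H$ is conserved and that higher transversal derivatives grow along $\mathcal H^+$. The precise linear asymptotics are in [4]. Aretakis [2] also proved small data blow-up for $F=\psi^{2k}+(\partial_r\psi)^{2k}$, cut off near $\mathcal H^+$.

Angelopoulos [3] proved global existence for $F=a\,g^{-1}(d\psi,d\psi)$ in spherical symmetry. Angelopoulos, Aretakis and Gajic [5] treated $F=\sqrt D\,a\,g^{-1}(d\psi,d\psi)$ without symmetry. They obtained $|\psi|\lesssim v^{-1/2}$, $\sqrt D|\partial_r\psi|\lesssim v^{-1/4}$, and growth of the spherical means of higher derivatives. The best results since then are the following.

* In [6] the same authors removed the factor $\sqrt D$. They proved $|\psi|\lesssim v^{-1+\delta}$ near $\mathcal H^+$, boundedness of $\partial_r\psi$, and linear growth of $\partial_r^2\psi$ along $\mathcal H^+$.
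* Angelopoulos and Unger [7] proved global existence, with weaker norms on the data, for systems of *strong null forms*. These are products of an ingoing and an outgoing derivative, or of two angular derivatives.

The authors of [7] note that their method appears to fail for the product of an angular derivative with $\partial_r\psi$, and suggest that the estimates of [6] should handle that term. They pose as an open problem the general structure of the equations for which stability holds, including higher order and weighted terms.

### Setting

Put
$$y=\sqrt D=1-1/r,\quad \mu=y(1-y),\quad \tau=v-h,\quad h=2(r-1)+4\log r,\quad \phi=r\psi .$$
Let $T=\partial_v$, let $\Omega=(\Omega_1,\Omega_2,\Omega_3)$ be the rotations, and let $\nabla,\Delta$ refer to the unit sphere. We take $\partial_r$ at fixed $v$ and $\partial_y$ at fixed $\tau$. With $\beta=1-6y^2+4y^3$, equation (1.1) becomes
$$L\phi=\mathcal N(\tau,y,\omega;q,\partial_y\phi),\qquad q=(\phi,T\phi,\Omega\phi),\qquad \mathcal N=r^3F, \tag{1.2}$$
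$$L=-(12+16\mu)T^2+2\beta T\partial_y-12\mu T+\partial_y\mu^2\partial_y+\Delta-2\mu .$$
We work on $[1,\infty)\times[0,1]\times S^2$. The level sets of $\tau$ are spacelike and join $\mathcal H^+=\{y=0\}$ to null infinity $\{y=1\}$. The Couch–Torrence reflection $y\mapsto1-y$ [8] preserves $L$.

We call $\mathcal N(\tau,y,\omega;q,w)$ *admissible* if it is smooth with bounded derivatives for $(q,w)$ in a ball around $0$, and is $O(|q|^2+|w|^2)$. Our conditions are imposed **only at $y\in\{0,1\}$ and $q=0$**, for all $\tau,\omega,w$:

* **(N1)** $\mathcal N=0$.
* **(N2)** $\partial_\phi\mathcal N=0$.
* **(S)** $\partial_y\mathcal N$, $\partial_\phi\mathcal N$ and $\partial_{\Omega\phi}\mathcal N$ do not depend on $\tau$.

Condition (S) is automatic for stationary equations. At the horizon, (N1) and (N2) together say exactly that
$$F(p,\psi,\lambda\,dr)=O(|\psi|^2)\qquad\text{for }p\in\mathcal H^+\text{ and small }\lambda\in\mathbb R^d. \tag{1.3}$$

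At infinity all three conditions follow from the classical null condition, with arbitrary cubic terms, if the coefficients are smooth in $1/r$. Indeed, set
$$U=(q,\partial_y\phi),\qquad V=(q,\mu\,\partial_y\phi).$$
Then $\psi$ and $T\psi$ are $r^{-1}$ times components of $V$, and the good derivatives of $\psi$ are $r^{-2}$ times linear expressions in $V$. So $\mathcal N$ is at least quadratic in $V$.

### Results

Let $Z^I$ denote a word of length $|I|$ in $T,\Omega_1,\Omega_2,\Omega_3$.

**Theorem 1.** *Let $\mathcal N$ be admissible and satisfy (N1), (N2) and (S). Let $n\ge12$. There are $\varepsilon_0,\eta,C>0$ such that smooth data on $\{\tau=1\}$ with*
$$\|\phi\|_{H^{n+6}([0,1]\times S^2)}+\|T\phi\|_{H^{n+5}([0,1]\times S^2)}\le\varepsilon\le\varepsilon_0$$
*have a unique global smooth solution. It has the following properties.*

1. *For $|I|\le n-4$,*
$$|Z^I\phi|\le C\varepsilon\,\tau^{-1}(1+\mu\tau)^{-1/4},\qquad |Z^I\partial_y\phi|\le C\varepsilon\,(1+\mu\tau)^{-3/4}.$$
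2. *The charge has a limit $H_\infty$, and $|H(v)-H_\infty|\le C\varepsilon^2v^{-\eta}$ for $v\ge1$.*
3. *There are profiles $\Phi^\pm(z,\omega)=O(\varepsilon(1+z)^{-1/4})$ such that, everywhere,*
$$|\tau\phi-\Phi^-(\tau y,\omega)-\Phi^+(\tau(1-y),\omega)|\le C\varepsilon\tau^{-\eta/2}.$$
*Moreover $\Phi^-=-4H_\infty/(2+z)+O(|H_\infty|^2)$. This last error vanishes if $\partial_y\mathcal N=0$ at $y=0$, $q=0$.*
4. *For $0\le k\le(n-3)/2$, uniformly in $\omega$ as $v\to\infty$,*
$$v^{1-k}\partial_r^k\psi\big|_{\mathcal H^+}\longrightarrow\gamma_k(\omega)=(-1)^{k-1}2^{1-k}k!\,H_\infty+O(|H_\infty|^2).$$
*The function $\gamma_0$ is constant.*

For small multiples of fixed data with $H(1)\ne0$, all these limits are nonzero. The rates are therefore attained on every generator of $\mathcal H^+$.

Small compactly supported data on an asymptotically flat slice, as in [5], are covered. One bends the slice to null infinity outside the support of the solution, and applies Cauchy stability to (1.2) on the compact region up to a level set of $\tau$.

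**Theorem 2 (sharpness).** *Let $\chi(r)\ge0$ be smooth, compactly supported, and equal to $1$ near $r=1$.*

* **(a)** *Let $\mathcal N$ be admissible, stationary, and real analytic in $(q,w)$. If conclusions 1, 2 and 4 hold for all small data, then (N1) holds at the horizon. If $d=1$, so does (N2).*
* **(b)** *Consider $\Box_g\psi=\chi D^{\sigma/2}\big(\psi^2+(\partial_r\psi)^2\big)$. For $\sigma=1$, Theorem 1 applies. For $0\le\sigma<1$, no data with $H(1)>0$ have a global solution that is $C^1$ for $r\ge1$ and $C^2$ for $r>1$.*
* **(c)** *The equation $\Box_g\psi=\chi\,\psi\,\partial_r\psi$ violates only (N2). Fix data with $H(1)<0$ and multiply them by $\varepsilon$. There are $\kappa_1,c,C>0$ such that, for all small $\varepsilon$, $|H|$ first reaches $\kappa_1$ at a time $v\in[e^{c/\varepsilon},e^{C/\varepsilon}]$.*

### What is new

* Near the horizon, the weight $\sqrt D$ of [5] suffices **with no null structure at all**. Any stationary $\sqrt D\,G(\psi,d\psi)$ with $G$ at least quadratic is allowed, and no smaller power of $D$ works in general.
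* Without a weight, **all** classical null forms with stationary coefficients are allowed. So are terms such as $\Omega_i\psi\,(\partial_r\psi)^k$ and $T\psi\,(\partial_r\psi)^k$, and sums of all these terms.
* The exact rate $1/v$, the profile, and the limits in conclusion 4 sharpen [6] even for $g^{-1}(d\psi,d\psi)$.
* For stationary analytic scalar equations that satisfy our conditions at infinity, (1.3) is necessary and sufficient for the conclusions of Theorem 1.

We do not claim that (1.3) is necessary for global existence alone. Also, [6, 7] do not ask for coefficients smooth in $1/r$, and [7] needs weaker norms on the data.

### Method

The near-horizon dilation, whose role in the Aretakis instability was emphasized by Gralla and Zimmerman [9], leaves $\partial_r\psi$ invariant. The terms $\sqrt D(\partial_r\psi)^2$ and $\Omega\psi\,\partial_r\psi$ are critical for it.

In similarity variables the horizon is nondegenerate. This gives a red-shift estimate that controls the solution by its charge, with no loss (§§5–6). We then compare the solution with its own dilates to show that the charge converges (§7).

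The preliminary estimates of §§3–4 follow the weighted method of [10, 1, 4, 7] and the treatment of trapping in [11]. Commuting with a transversal derivative and separating the spherical mean go back to [1, 4, 6].

## 2. Preliminaries

A dot denotes $d/dy$. Set
$$Y=r^2\partial_r=\partial_y-\dot h\,T,\qquad \partial_*=\beta T+\mu^2\partial_y,\qquad K=T+\partial_*=2T+\mu^2Y .$$
Since $\mu^2\dot h=1-\beta$ and $1-\beta^2=(12+16\mu)\mu^2$,
$$L=YK+\Delta-2\mu=\mu^{-2}(\partial_*^2-T^2)+\Delta-2\mu. \tag{2.1}$$
Every argument near $y=0$ also applies near $y=1$, by reflection. We write $H^+$ for the reflected charge.

Both boundaries are null outflow boundaries. Standard local theory [12, Ch. 6] gives local existence, uniqueness and Cauchy stability for (1.2). It also shows that a smooth solution continues as long as $U$ stays in a compact subset of the domain of $\mathcal N$.

Fix $N=n+5$ and $\delta=10^{-3}$, and define
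$$|f|_k^2(\tau,y)=\sum_{|I|\le k}\|Z^If\|_{L^2(S^2)}^2 .$$
Let $R$ denote smooth functions of $(\tau,y,\omega,U)$ with bounded derivatives. If the arguments of $R$ are small in $|\cdot|_n$, the Sobolev inequality on $S^2$ gives
$$|f_1f_2|_n\lesssim|f_1|_n|f_2|_n,\quad |R(U)f|_n\lesssim|f|_n,\quad |R(U_1)-R(U_2)|_n\lesssim|U_1-U_2|_n. \tag{2.2}$$

By (N1), $\mathcal N(\cdot\,;0,w)$ is $\mu$ times a function vanishing quadratically in $w$. Hence $\mathcal N$ is a sum of terms $R(U)\,U\,V$. Since $\lfloor N/2\rfloor+2\le n-2$,
$$|\mathcal N|_k\lesssim|U|_{n-2}|V|_k+|V|_{n-2}|U|_k\qquad(k\le N). \tag{2.3}$$

## 3. A weighted energy estimate

Integrals over slices use the measure $dy\,d\omega$. Let $\mathcal T=[\frac14,\frac34]$, which contains the photon sphere $y=\frac12$. Define
$$E_p[u]=\int\big(\mu^{2-p}u_y^2+(Tu)^2+|\nabla u|^2+u^2\big),$$
$$S_p[u]=\int\big(\mu^{1-p}(\mu^2u_y^2+|\nabla u|^2+u^2)+\mu^{\delta-1}(Tu)^2\big).$$
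Define $\mathring S_p$ like $S_p$, but with the integrand replaced by $u^2+(\partial_*u)^2$ for $y\in\mathcal T$.

Estimates of the following type are known [1, 6, 7]; see [13] for short Morawetz arguments. We include a proof.

**Lemma 3.** *For smooth $u$ and $\delta\le p\le2-\delta$,*
$$E_p[u](\tau_2)+\int_{\tau_1}^{\tau_2}\mathring S_p[u]\lesssim E_p[u](\tau_1)+\int_{\tau_1}^{\tau_2}\!\!\int|Lu|\big(|Tu|+\mu^{2-p}|u_y|+\mu^2|u|\big).$$

*Proof.* Call a quantity controlled if it is bounded by a multiple of the right side. Identities are understood after integration over $S^2$. We use Hardy's inequality
$$\int_{y\notin\mathcal T}\mu^\sigma u^2\lesssim\int_{y\notin\mathcal T}(\mu^{\sigma+2}u_y^2+\mu^3u^2)\qquad(\sigma>-1). \tag{3.1}$$

*Step 1.* Multiplying by $-Tu$ gives
$$\frac12\frac d{d\tau}\int\big((12+16\mu)(Tu)^2+\mu^2u_y^2+|\nabla u|^2+2\mu u^2\big)+\int_{y\in\{0,1\}}(Tu)^2=-\int Tu\,Lu .$$
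By (3.1), $E_0$ and the boundary fluxes of $(Tu)^2$ are controlled.

*Step 2.* Let $f=-\dot\mu=2y-1$ and $\mathsf Mu=f\partial_*u+\mu^2u$. We have
$$\partial_*f=2\mu^2,\qquad -\tfrac12f\,\partial_*(2\mu^3)-\tfrac14\partial_*^3f=3\mu^4\dot\mu^2-(3\mu^4\dot\mu^2-2\mu^5)=2\mu^5 .$$
Hence (2.1) gives
$$-\mathsf Mu\,Lu=T\big(\mu^{-2}(Tu\,\mathsf Mu+\beta j)\big)+\partial_yj+2(\partial_*u)^2+\mu\dot\mu^2|\nabla u|^2+2\mu^3u^2,$$
where
$$j=-\tfrac f2\big((Tu)^2+(\partial_*u)^2-\mu^2|\nabla u|^2-2\mu^3u^2\big)-\mu^2u\,\partial_*u+\mu^3\dot\mu u^2 .$$
The density under $T$ is bounded by that of $E_0$, because
$$Tu\,\partial_*u-\tfrac\beta2\big((Tu)^2+(\partial_*u)^2\big)=(1-\beta^2)\big(\mu^2u_yTu+\tfrac\beta2(Tu)^2\big)-\tfrac\beta2\mu^4u_y^2 .$$
At $y=0,1$ we have $|j|=(Tu)^2$. So the three nonnegative bulk terms are controlled.

*Step 3.* Let $\zeta(y)=\int_y^{1/2}\mu^{\delta-1}\dot\mu^2$ for $y\le\frac12$, and $\zeta=0$ otherwise. Then
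$$\zeta Ku\,Lu=\tfrac12Y\big(\zeta(Ku)^2\big)-\tfrac12\dot\zeta(Ku)^2-\tfrac12\zeta K|\nabla u|^2-\zeta\mu K(u^2).$$
Integrate by parts. The boundary terms are controlled by Step 1. The last two terms produce $\frac12(\zeta\mu^2)^{\cdot}|\nabla u|^2+(\zeta\mu^3)^{\cdot}u^2$.

Here $(\zeta\mu^2)^\cdot\ge-\mu\dot\mu^2$. Also $(\zeta\mu^3)^\cdot\ge-C\mu^3$, since this derivative is nonnegative near $y=0$. By Step 2, $\iint_{y\le1/2}\mu^{\delta-1}\dot\mu^2(Ku)^2$ is controlled. In particular, all first derivatives are controlled in spacetime $L^2$ on $\frac14\le y\le\frac13$.

*Step 4.* Now take $f\ge0$ equal to $\mu^{2-p}$ for $y\le\frac14$ and to $0$ for $y\ge\frac13$. Then
$$\begin{aligned}fYu\,Lu={}&T\big(f(Yu)^2\big)+Y\big(\tfrac f2(\mu^2(Yu)^2-|\nabla u|^2-2\mu u^2)\big)\\&+(f\mu\dot\mu-\tfrac12\dot f\mu^2)(Yu)^2+\tfrac12\dot f|\nabla u|^2+(f\mu)^\cdot u^2 .\end{aligned}$$
There is no flux at $y=0$. The density on slices is $\frac{1+\beta}2f(Yu)^2$, plus terms bounded by the density of $E_0$. For $y\le\frac14$, the second line is at least $\frac p2\dot\mu\mu^{3-p}(Yu)^2+\frac{2-p}2\dot\mu\mu^{1-p}|\nabla u|^2$.

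Finally use $2T=K-\mu^2Y$, $\partial_y=Y+\dot hT$, inequality (3.1), and the reflected estimates. ∎

## 4. The bootstrap and weak decay

**In §§4–6 we assume only (N1) and (S).** We choose a large $v_0$, then a small $\kappa$, then $\varepsilon_0\ll\kappa$. Implicit constants never depend on $\kappa$, $\varepsilon$ or the bootstrap time $\tau_*$.

Let $a(\tau)=\sup_y|V|_{n-2}$. Suppose that the solution exists for $\tau\le\tau_*$ and satisfies
$$|U|_n\le\kappa,\qquad \int_{[\tau,2\tau]\cap[1,\tau_*-1]}a^2\le\kappa^2/\tau\quad\text{for all }\tau\ge1. \tag{B}$$
By Cauchy stability we may assume $\tau_*\ge10v_0$, with the solution of size $O_{v_0}(\varepsilon)$ in $H^{n+6}$ up to time $10v_0$. Time integrals are always restricted to the bootstrap region. Note that (B) implies $\int_\tau^{2\tau}a\lesssim\kappa$.

Write $E_p^k,S_p^k,\mathring S_p^k$ for the sums of the corresponding quantities over $u=Z^I\phi$, $|I|\le k$. Then
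$$S_p^{k-1}\lesssim\mathring S_p^k,\qquad E^k_{p-1}\lesssim S_p^k\quad(p\ge1). \tag{4.1}$$

Let $a_0=\sup_y|q|_{n-2}\le a$. By (2.3), $|\mathcal N|_k\lesssim a|V|_k$ on $\mathcal T$, and $|\mathcal N|_k\lesssim\kappa|V|_k+a_0|\phi_y|_k$ everywhere. The error in Lemma 3 on each slice is therefore at most a multiple of
$$\kappa\mathring S_p^k+aE_p^k+a_0(E_{1+\delta}^k)^{1/2}(\mathring S_p^k)^{1/2}.$$
The last term accounts for $a_0|\phi_y|_k|T\phi|_k$ off $\mathcal T$. After absorbing, we obtain for $k\le N$
$$E_p^k(\tau_2)+\int_{\tau_1}^{\tau_2}\mathring S_p^k\lesssim E_p^k(\tau_1)+\int_{\tau_1}^{\tau_2}\big(aE_p^k+a_0^2E_{1+\delta}^k\big). \tag{4.2}$$
For $p\ge1+\delta$, the last term is bounded by the one before it.

**Lemma 4.** *Under (B),*
$$|\phi|_{n+2}\lesssim\varepsilon\tau^{-1/3}, \tag{4.3}$$
$$\int_\tau^{2\tau}\!\!\int_0^1\mu^{1-p}|V|_{n+2}^2\,dy\,d\tau'\lesssim\varepsilon^2\tau^{p-2+5\delta}\qquad(\delta\le p\le2-\delta). \tag{4.4}$$
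*On compact subsets of $0<y<1$,*
$$|\phi_{yy}|_n\lesssim|V|_{n+1},\qquad |U|_n\lesssim\varepsilon\tau^{-1+3\delta}. \tag{4.5}$$

*Proof.* Gronwall's inequality in (4.2) gives
$$E^N_{2-\delta}(\tau)+\int_1^\tau\mathring S^N_{2-\delta}\lesssim\varepsilon^2\tau^{C\kappa}\le\varepsilon^2\tau^\delta .$$
Let $\tau\ge2$. By (4.1), there is a time in $[\tau/2,\tau]$ at which $E_{1-\delta}^{N-1}\lesssim\varepsilon^2\tau^{-1+\delta}$. Hölder's inequality gives $E_{1+\delta}\le E_{1-\delta}^{1-2\delta}E_{2-\delta}^{2\delta}$. Applying (4.2) from that time, we get
$$E_{1+\delta}^{N-1}(\tau)+\int_\tau^{2\tau}\mathring S_{1+\delta}^{N-1}\lesssim\varepsilon^2\tau^{-1+3\delta}.$$

Since $\sup_y|\phi|_k^2\lesssim E^k_{1+\delta}$, this proves (4.3). It also bounds $a_0$ on $[\tau_*-1,\tau_*]$, so that $\int_{\tau/2}^{2\tau}a_0^2\lesssim\tau^{-1+3\delta}$. One more application of (4.1) and (4.2) gives
$$E_\delta^{N-2}(\tau)+\int_\tau^{2\tau}\mathring S_\delta^{N-2}\lesssim\varepsilon^2\tau^{-2+6\delta}.$$
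As $N-3=n+2$, estimate (4.4) follows by interpolation in $p$.

The first bound in (4.5) comes from solving (1.2) for $\phi_{yy}$. The second then follows from the Sobolev inequality in $y$. ∎

## 5. A red-shift estimate in similarity variables

For $z\ge0$, consider
$$\mathbf P\Phi=2\Phi_{sz}+z(2+z)\Phi_{zz}+2z\Phi_z+\Delta\Phi .$$
The function $\Phi_*=-4/(2+z)$ satisfies $\mathbf P\Phi_*=0$ and $\Phi_*'(0)=1$.

Let $\|\cdot\|_\rho$ be the norm of $L^2(\rho\,dz\,d\omega)$, where $\rho=z^{1/2}(1+z)$. For functions with $\Phi,\Phi_z\to0$ as $z\to\infty$, put
$$\|\Phi\|_X=\|(1+z)^{1/2}\Phi_{zz}\|_\rho,\qquad \|\Phi\|_W^2=\|(1+z)\Phi_{zz}\|_\rho^2+\|\nabla\Phi_z\|_\rho^2 .$$
Write $\hat\Phi=(\Phi,\Omega\Phi)$. Integration from infinity, Cauchy–Schwarz and Hardy's inequality give
$$\begin{gathered}(1+z)^{3/4}\|\Phi_z\|_{L^2(S^2)}\lesssim\|\Phi\|_X\le\|\Phi\|_W,\\ (1+z)^{5/4}\|\Phi_z\|_{L^2(S^2)}+(1+z)^{1/4}\|\hat\Phi\|_{L^2(S^2)}+\|\hat\Phi_z\|_\rho\lesssim\|\Phi\|_W .\end{gathered} \tag{5.1}$$
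In particular $W$ is complete. Also $\Phi_*\in W$. Set
$$H[\Phi]=\overline{\Phi_z}|_{z=0},\qquad \Phi^\circ=\Phi-H[\Phi]\Phi_* .$$

In the next lemma, $\Phi(s,z,\omega)$ is smooth for $z>0$ and vanishes for large $z$, locally uniformly in $s$. Near $z=0$, we assume that $\Phi_{zz}$ and all its $\partial_s$, $z\partial_z$ and $\Omega$ derivatives are $O(|\log z|)$. All boundary terms in the proof then vanish.

**Lemma 5.** *There are $c>0$ and a quadratic form $Q[\Phi]\simeq\|\Phi^\circ\|_X^2$ such that*
$$\frac d{ds}Q[\Phi]+c\|\Phi^\circ\|_W^2\le C\|\partial_z\mathbf P\Phi\|_\rho^2 .$$

*Proof.* Let $w=\Phi_z$, $G=\mathbf P\Phi$ and $b=z(2+z)$. By orthogonality it suffices to treat two cases.

*Mean zero.* Differentiating the equation gives
$$2w_{sz}+bw_{zz}+(2+4z)w_z+(\Delta+2)w=G_z .$$
Multiply by $z^\sigma w_z$ and integrate:
$$\frac d{ds}\int z^\sigma w_z^2+\int\big((1-\sigma)z^\sigma+(3-\tfrac\sigma2)z^{\sigma+1}\big)w_z^2+\frac\sigma2\int z^{\sigma-1}(|\nabla w|^2-2w^2)=\int z^\sigma w_zG_z .$$
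Sum over $\sigma=\frac12,\frac32,\frac52$. The total bulk coefficient of $w_z^2$ is
$$\tfrac12z^{1/2}+\tfrac94z^{3/2}+\tfrac34z^{5/2}+\tfrac74z^{7/2}\simeq\rho\,(1+z)^2 .$$
The angular terms are nonnegative by the Poincaré inequality on $S^2$. Hardy's inequality gives $\int z^{\sigma-1}w^2\le4\sigma^{-2}\int z^{\sigma+1}w_z^2$. So the bulk also controls $\|\nabla w\|_\rho^2$, and hence $\|\Phi\|_W^2$.

The right side is at most $\|\Phi\|_W\|G_z\|_\rho$. Take $Q=\sum_\sigma\int z^\sigma w_z^2$.

*Spherical symmetry.* The function $\theta=(2+z)^2w$ solves $2\theta_s+b\theta_z=(2+z)^2G$. Differentiate in $z$ and multiply by $\nu\theta_z$, where $\nu=z^{1/2}(2+z)^{-2}$. Since $\nu b'-\nu'b=(1+\frac72z)\nu$,
$$\frac d{ds}\int\nu\theta_z^2+\frac12\int(1+\tfrac72z)\nu\theta_z^2=\int\nu\theta_z\,\partial_z\big((2+z)^2G\big).$$
By Hardy's inequality,
$$\int\frac\nu{2+z}\big|\partial_z((2+z)^2G)\big|^2\lesssim\int(\rho G_z^2+z^{-1/2}G^2)\lesssim\|G_z\|_\rho^2 .$$

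Take $Q=\int\nu\theta_z^2$. It remains to show that
$$\int(2+z)^j\nu\theta_z^2\simeq\int z^{1/2}(2+z)^{j+2}(\Phi^\circ_{zz})^2\qquad(j=0,1).$$
Put $\vartheta=\theta-\theta|_{z=0}=(2+z)^2\Phi_z^\circ$. The two directions follow from Hardy's inequalities based at $0$ and at $\infty$:
$$\int z^{1/2}(2+z)^{j-4}\vartheta^2\lesssim\int z^{1/2}(2+z)^{j-2}\vartheta_z^2,$$
$$\int z^{1/2}(2+z)^j(\Phi_z^\circ)^2\lesssim\int z^{1/2}(2+z)^{j+2}(\Phi_{zz}^\circ)^2 .\qquad∎$$

## 6. The charges control the solution

### The equation near the horizon

For small $y$, set
$$r_*=\frac1{1-y}-\frac1y+2\log\frac y{1-y},\qquad x=-\frac1{r_*},\qquad J=\frac{dy}{dx}=\frac{\mu^2}{x^2},\qquad \ell=|\log x| .$$
Then
$$|y-x|\lesssim x^2\ell,\qquad |J-1|\lesssim x\ell,\qquad |(x\partial_x)^jJ'|\lesssim_j\ell. \tag{6.1}$$
Fix a small $x_0$ such that $0\le h\le1$ and $\ell\ge1$ for $x\le x_0$. We use coordinates $(v,x,\omega)$ there. The segments $\{v\}\times[0,x_0]$ with $v_0\le v\le\tau_*$ lie in the bootstrap region.

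We have $\partial_x=JY$ and $K=2T+x^2\partial_x$. Equation (1.2) reads
$$\partial_xK\phi=K\phi_x+2x\phi_x=J(\mathcal N-\Delta\phi+2\mu\phi). \tag{6.2}$$
The right side is $O(|V|_{n+1})$ in $|\cdot|_n$. Also $|T\phi_x|_n\lesssim x^{-1}|V|_{n+1}$. Consequently
$$|T\phi_x|_n\lesssim x^2|\phi_{xx}|_n+|V|_{n+1},\qquad |\phi_{xx}|_n\lesssim x^{-3}|V|_{n+1}. \tag{6.3}$$
Moreover $\sup_x|K\phi|_n\lesssim\int_0^{x_0}|V|_{n+1}dx$. As in [6, 7], Cauchy–Schwarz and (4.4) with $p=\delta$ give
$$\int_v^{2v}\sup_x|K\phi|_n^2\,dv'\lesssim\varepsilon^2v^{-2+6\delta}. \tag{6.4}$$

Regard $\mathcal N$ as a function of $(v,y,\omega;q,\tilde w)$, where $\tilde w=Y\phi$. By (N1), Taylor expansion in $(y,q)$ gives
$$\mathcal N=yA(\tilde w)+B(\tilde w)\hat\phi+\mathcal R,\qquad \mathcal R=R_0\,T\phi+R_1\,qq+R_2\,yq+R_3\,y^2\tilde w. \tag{6.5}$$
The $R_i$ are smooth with bounded derivatives, and $R_0=R_0(v,\omega,\tilde w)$ vanishes at $\tilde w=0$. The functions $A,B$ may depend on $\omega$, but by (S) they do not depend on $v$. They satisfy $A(w)=O(|w|^2)$ and $B(w)=O(|w|)$. Write $B\hat\phi=B_0\phi+B_1\Omega\phi$. Condition (N2) says that $B_0=0$.

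Let $u=\chi_0(x)\phi$, where $\chi_0=1$ on $[0,x_0/2]$ and $\chi_0=0$ near $x_0$ and beyond. Put $w=u_x$, and define $\mathcal E$ by
$$(\partial_xK+\Delta)u=\mathcal C+\mathcal E,\qquad \mathcal C=xA(w)+B(w)\hat u .$$
Thus
$$\partial_x\mathcal C=A(w)+B(w)\hat w+\big(xA'(w)+B'(w)\hat u\big)w_x. \tag{6.6}$$

Introduce
$$s=\log v,\qquad z=xv,\qquad \Phi^I=vZ^Iu,\qquad s_0=\log v_0,\qquad s_*=\log\tau_* .$$
Direct computation gives
$$\Phi^I_z=Z^Iw,\qquad \mathbf P\Phi^I=vZ^I(\mathcal C+\mathcal E),\qquad \partial_z\mathbf P\Phi^I=Z^I\partial_x(\mathcal C+\mathcal E).$$
By (6.1), Lemma 5 applies to $\Phi^I$. With sums over $|I|\le n$, set
$$\mathbf X^2=\sum\|\Phi^I\|_X^2,\qquad \mathbf W^2=\sum\|\Phi^I\|_W^2,\qquad \mathbf e=\big\||\partial_x\mathcal E|_n\big\|_\rho .$$
Note that $xw_x=zw_z$ and $\hat u\,w_x=v\hat u\,w_z$. So (2.2), (5.1) and (6.6) give
$$\big\||\partial_x\mathcal C|_n\big\|_\rho\lesssim\mathbf X\mathbf W. \tag{6.7}$$

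**Lemma 6.** *When $\mathbf X\le1$, we have $\mathbf e\lesssim e^{-s/16}\mathbf W+\mathbf f$, where $\int_s^{s+1}\mathbf f^2\lesssim\varepsilon^2e^{-s/10}$. The constants do not depend on $v_0$.*

*Proof.* For $x\ge x_0/2$, (4.5) gives $|\partial_x\mathcal E|_n\lesssim|V|_{n+2}$. For $x\le x_0/2$, we have $u=\phi$, $w=J\tilde w$, and
$$\mathcal E=\big[(1-J)\Delta\phi+2J\mu\phi\big]+\big[J\mathcal R\big]+\big[J\big(yA(\tilde w)+B(\tilde w)\hat\phi\big)-\mathcal C\big].$$
Call the brackets $\mathcal E_1,\mathcal E_2,\mathcal E_3$. The components of $q_x$ are $\hat w$ and $Tw$, and $|\tilde w_x-w_x|_n\lesssim x\ell|w_x|_n+\ell|w|_n$. Differentiating and using (2.2) and (6.1), we get
$$\begin{aligned}|\partial_x\mathcal E_1|_n&\lesssim\ell|V|_{n+2},\\ |\partial_x\mathcal E_2|_n&\lesssim\ell|V|_{n+1}+|Tw|_n+|q|_n|\hat w|_n+(|T\phi|_n+|q|_n^2+x^2)|w_x|_n,\\ |\partial_x\mathcal E_3|_n&\lesssim\ell|V|_{n+1}+x\ell\,(x+|q|_n)|w_x|_n .\end{aligned}$$
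Now use (6.3) and the bounds
$$x\ell(x+|q|_n)\lesssim x^{3/2}+|q|_n^2,\qquad |q|_n^2\lesssim|T\phi|_n+|q|_n|\hat u|_n,\qquad |T\phi|_n\lesssim|K\phi|_n+x^2 .$$
They yield
$$|\partial_x\mathcal E|_n\lesssim\ell|V|_{n+2}+|q|_n\big(|\hat w|_n+|\hat u|_n|w_x|_n\big)+|K\phi|_n|w_x|_n+x^{3/2}|w_x|_n .$$

In the norm $\|\cdot\|_\rho$, the second term is $O(v^{-1/3}\mathbf W)$, by (4.3) and (5.1). The third is at most $v\sup_x|K\phi|_n\,\mathbf X$.

For $x\le v^{-1/8}$, the fourth term is at most $v^{-1/16}x|w_x|_n$, which contributes $v^{-1/16}\mathbf W$. For $x\ge v^{-1/8}$, it is $O(v^{3/16}|V|_{n+1})$ by (6.3). So we may take
$$\mathbf f=v^{3/16}\big\|\ell|V|_{n+2}\mathbf 1_{x\le x_0}\big\|_\rho+v\sup_x|K\phi|_n .$$

We have $dz\,ds=dx\,dv$ and $\rho\,\ell^2\lesssim v^{1/2}x^{1/2-\delta}+v^{3/2}x^{1-\delta}$. By (4.4) and (6.4),
$$\int_s^{s+1}\mathbf f^2\lesssim\varepsilon^2\big(v^{3/8}v^{-1/2+6\delta}+v^{-1+6\delta}\big)\lesssim\varepsilon^2v^{-1/10}.\qquad∎$$

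### The critical estimate

Define
$$m=\varepsilon+\sup_{1\le\tau\le\tau_*}(|H|+|H^+|).$$
By (B), $m\lesssim\kappa$.

**Proposition 7.** *For $s_0\le s\le s_*$,*
$$\mathbf X(s)^2+\int_s^{s+1}\mathbf W^2\lesssim m^2,\qquad \int_s^{s+1}\mathbf e^2\lesssim m^2e^{-s/10}, \tag{6.8}$$
$$\int_s^{s+1}v\,|\mathcal E|_n\big|_{x=0}\,ds'\lesssim m^2e^{-s/3}. \tag{6.9}$$
*Moreover, (B) holds with $C_*m$ in place of $\kappa$, where $C_*$ is independent of $\kappa$.*

*Proof.* We first check that $|H[\Phi^I]|\lesssim m$. For the empty word this is the definition of $m$. If $Z^I$ contains a rotation, then $H[\Phi^I]=0$. For $Z^I=T^j$ with $j\ge1$, use $2TH=\overline{\mathcal N}|_{x=0}$ together with (2.3) and (4.3).

Let $\mathbf Q=\sum Q[\Phi^I]$. Then $\mathbf Q\lesssim\mathbf W^2$ and $\mathbf X^2\lesssim\mathbf Q+m^2$. While $\mathbf X\le1$, Lemmas 5 and 6 and (6.7) give
$$\mathbf Q'+c\mathbf W^2\le C\big(m^2+(\mathbf X^2+e^{-s/8})\mathbf W^2+\mathbf f^2\big).$$
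Fix $v_0$ so that $Cv_0^{-1/8}\le c/4$. As long as $C\mathbf X^2\le c/4$, we can absorb the $\mathbf W^2$ terms and integrate, which gives (6.8). Since $\mathbf X(s_0)\lesssim\varepsilon$ and $m\lesssim\kappa$, this smallness condition persists by continuity.

At $x=0$ we have $\mathcal E=R_0T\phi+R_1qq$ and $2T\phi=K\phi$. Thus
$$v|\mathcal E|_n\lesssim m\,v|K\phi|_n+\varepsilon v^{-1/3}\mathbf W,$$
and (6.9) follows from (6.4) and (6.8).

It remains to improve (B). By Cauchy stability, (4.5) and reflection, we need only consider $\tau\ge v_0$ and $x\le x_0/2$. There $|q|_n\lesssim\varepsilon$ by (4.3). If $v\le\tau_*$, then $|w|_n\lesssim m$ by (5.1).

A point with $\tau\le\tau_*<v$ is reached from $\{v=\tau_*\}$ along an integral curve of $K$ on which $v$ increases by at most $1$. By (6.2), $|Kw|_n\lesssim|w|_n+|\phi|_{n+2}$. So Gronwall's inequality gives $|w|_n\lesssim m$ there too.

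Finally, $|V|_{n-1}\lesssim|u|_n+x|w|_n\lesssim\mathbf W/v$. For $\tau\le\tau_*-1$, the Sobolev inequality in $v$ at fixed $x$ gives
$$\sup_{x\le x_0/2}|V|_{n-2}^2(\tau)\lesssim\int_\tau^{\tau+1}v^{-2}\mathbf W^2dv .$$
Integrating in $\tau$ and using (6.8) gives the second bound in (B). ∎

Hence the solution continues, and satisfies (B), as long as $m\le\kappa/(2C_*)$.

## 7. Convergence of the charge and global existence

Now assume (N2). In §§7–8, the norms $X$, $W$, $\|\cdot\|_\rho$ and the form $Q$ include sums over all words of length at most $n$ in the rotations. We regard $H$ as a function of $s$.

The function $\Phi=vu$ solves
$$\mathbf P\Phi=\mathcal G(\Phi)+v\mathcal E,\qquad \mathcal G(\Phi)=zA(\Phi_z)+B_1(\Phi_z)\Omega\Phi .$$
The map $\mathcal G$ does not depend on $s$. Let $\Phi_1,\Phi_2$ be small in $X$, and let $\Psi=\Phi_1-\Phi_2$. Subtracting the expressions (6.6) term by term and using (5.1) gives
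$$\big\|\partial_z\big(\mathcal G(\Phi_1)-\mathcal G(\Phi_2)\big)\big\|_\rho\lesssim\sum_{i=1}^2\big(\|\Phi_i\|_X\|\Psi\|_W+\|\Phi_i\|_W\|\Psi\|_X\big). \tag{7.1}$$

For $s_0\le s\le s_*-1$ and $0\le\lambda\le1$, define
$$\Psi_\lambda(s)=\Phi(s+\lambda)-\Phi(s),\qquad H_\lambda(s)=H(s+\lambda)-H(s),\qquad \mathbf d(s)=\sup_\lambda\|\Psi_\lambda(s)\|_X .$$
Lemma 5 does not control $H_\lambda$. The next lemma does, and it is where (N2) enters.

**Lemma 8.** *Let $\Theta=\int_s^{s+\lambda}\Phi|_{z=0}\,ds'$. Then*
$$\|\Omega\Theta\|_{L^2(S^2)}\lesssim\mathbf d(s)+m^2e^{-s/3},\qquad |H_\lambda(s)|\lesssim m\,\mathbf d(s)+m^2e^{-s/3}.$$

*Proof.* At $z=0$ the equation is $2w_s+\Delta\Phi=B_1(w)\Omega\Phi+v\mathcal E$. Integrate over $[s,s+\lambda]$ and freeze the coefficient at time $s$:
$$2\big(w(s+\lambda)-w(s)\big)+\Delta\Theta=B_1(w(s))\,\Omega\Theta+f. \tag{7.2}$$
By (5.1), $\|w(s')-w(s)\|_{L^\infty}\lesssim\mathbf d(s)$ for $s'\in[s,s+1]$. So (6.8) and (6.9) give $\|f\|_{L^2}\lesssim m\,\mathbf d(s)+m^2e^{-s/3}$. It follows that
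$$\|\Omega\Theta\|_{L^2}\lesssim\|\Delta\Theta\|_{L^2}\lesssim\mathbf d(s)+m\|\Omega\Theta\|_{L^2}+\|f\|_{L^2}.$$
Absorbing the middle term proves the first bound. The spherical mean of (7.2) gives the second. ∎

Let $Q_\lambda=Q[\Psi_\lambda]$ and $\mathbf b(s)=\mathbf W(s)+\mathbf W(s+\lambda)$. We have $\|\Psi_\lambda\|_X^2\simeq Q_\lambda+|H_\lambda|^2$. Apply Lemma 5 and (7.1), and absorb the term $Cm^2\|\Psi_\lambda\|_W^2$. For some $c_1>0$ this gives
$$Q_\lambda'+2c_1Q_\lambda+c_1\|\Psi_\lambda\|_W^2\le C\big(\mathbf b^2Q_\lambda+(1+\mathbf b^2)|H_\lambda|^2+\mathbf e(s)^2+\mathbf e(s+\lambda)^2\big). \tag{7.3}$$
By (6.8), $\exp(C\int_{s'}^s\mathbf b^2)\le2e^{c_1(s-s')}$ when $\kappa$ is small.

Fix $\eta=\min(c_1/4,1/20)$, and let
$$\Lambda=\sup_{s_0\le s\le s_*-1}e^{\eta s}\mathbf d(s)<\infty .$$
Lemma 8 gives $|H_\lambda(s)|\lesssim(m\Lambda+m^2)e^{-\eta s}$. Gronwall's inequality in (7.3) then gives
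$$\|\Psi_\lambda(s)\|_X^2\lesssim(m^2+m^2\Lambda^2)e^{-2\eta s}.$$
Thus $\Lambda\lesssim m+m\Lambda$, and so $\Lambda\lesssim m$. We conclude that
$$\mathbf d(s)\lesssim me^{-\eta s},\qquad |H_\lambda(s)|\lesssim m^2e^{-\eta s}. \tag{7.4}$$

Summing the increments of the charge at both ends gives $m\le C\varepsilon+Cm^2$. Since $m\lesssim\kappa$, it follows that $m\lesssim\varepsilon$. For $\varepsilon_0\ll\kappa$, Proposition 7 therefore improves (B), and **the solution is global**.

Conclusion 2 follows from (7.4), together with $2TH=\overline{\mathcal N}=O(\varepsilon^2)$ for $v\le v_0$.

## 8. Asymptotics

### Sharp decay

For $x\le x_0/2$, (5.1) gives $|q|_{n-1}\lesssim\mathbf W/v$ and $|w|_n\lesssim(1+xv)^{-5/4}\mathbf W$. Using (6.8) near the ends and (4.4) in between, we obtain
$$\int_\tau^{2\tau}E^{n-1}_{1+\delta}\lesssim\varepsilon^2\tau^{-1+\delta}.$$
We now have $\int_\tau^{2\tau}a^2\lesssim\tau^{-1}$ for all $\tau$. The argument of Lemma 4, based on (4.1) and (4.2), gives successively
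$$E_{1+\delta}^{n-1}+\int_\tau^{2\tau}\mathring S_{1+\delta}^{n-1}\lesssim\varepsilon^2\tau^{-2+\delta},\qquad E_\delta^{n-2}\lesssim\varepsilon^2\tau^{-3+\delta}.$$
By Cauchy–Schwarz in $y$,
$$|\phi|_{n-1}^2\lesssim\varepsilon^2\tau^{-2+\delta},\qquad |\phi|_{n-2}^2\lesssim\mu^{\delta-1}E_\delta^{n-2}\lesssim\varepsilon^2\tau^{-2}(\mu\tau)^{\delta-1}.$$
Where $\mu\tau\le1$, integrate $|\phi_y|_n\lesssim\varepsilon$ from the point where $\mu\tau=1$. This yields
$$|\phi|_{n-2}\lesssim\varepsilon\tau^{-1}(1+\mu\tau)^{-1/4}. \tag{8.1}$$
The bound on $\partial_y\phi$ follows from $|w|_n\lesssim\varepsilon(1+z)^{-3/4}$, the bound on $|\phi|_{n-1}$, and (4.5). This proves conclusion 1.

### The profile

Integrating (7.3) gives $\int_s^{s+1}\|\Psi_\lambda\|_W^2\lesssim\varepsilon^2e^{-2\eta s}$. Hence the averages $\int_s^{s+1}\Phi$ converge in $W$, at rate $\varepsilon e^{-\eta s}$, to some $\Phi^-$ with $\|\Phi^-\|_W\lesssim\varepsilon$. Since $\int_s^{s+1}\Phi-\Phi(s)=\int_0^1\Psi_\lambda(s)\,d\lambda$,
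$$\|\Phi(s)-\Phi^-\|_X^2+\int_s^{s+1}\|\Phi-\Phi^-\|_W^2\lesssim\varepsilon^2e^{-2\eta s}. \tag{8.2}$$
The first bound in Lemma 8 shows that $\gamma_0:=\Phi^-|_{z=0}$ is constant.

Integrate Lemma 5 over $[s,s+1]$ and let $s\to\infty$. By (7.1), (8.2) and (6.8),
$$\|\Phi^--H_\infty\Phi_*\|_W\lesssim\|\partial_z\mathcal G(\Phi^-)\|_\rho\lesssim\|\partial_z\mathcal G(H_\infty\Phi_*)\|_\rho+\varepsilon\|\Phi^--H_\infty\Phi_*\|_W .$$
Therefore
$$\|\Phi^--H_\infty\Phi_*\|_W\lesssim|H_\infty|^2. \tag{8.3}$$
If $A=0$, then $\mathcal G(H_\infty\Phi_*)=0$, and so $\Phi^-=H_\infty\Phi_*$.

For $z\ge v^{2\eta}$, both $\Phi$ and $\Phi^-$ are $O(\varepsilon v^{-\eta/2})$ in $H^{n-2}(S^2)$, by (8.1) and (5.1). For smaller $z$, integrate
$$\|\Phi_z-\Phi_z^-\|_{H^n(S^2)}\lesssim\varepsilon v^{-\eta}(1+z)^{-3/4}$$
from $z=v^{2\eta}$. We obtain
$$\sup_z\|\Phi-\Phi^-\|_{H^{n-2}(S^2)}\lesssim\varepsilon v^{-\eta/2}. \tag{8.4}$$

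By (5.1), (6.1) and (8.1), replacing $(v,xv)$ by $(\tau,y\tau)$ costs $O(\varepsilon\tau^{-1/4})$. Away from its own end, each profile is $O(\varepsilon\tau^{-1/4})$. Away from both ends, so is $\tau\phi$. This proves conclusion 3.

### Transversal derivatives

Let $\phi_k=Y^k\phi|_{y=0}$. On $\mathcal H^+$, the difference $\partial_r^k\psi-\phi_k$ is a linear combination of the $\phi_j$ with $j<k$. So it suffices to study $\phi_k$. The case $k=0$ follows from (8.3) and (8.4).

For $k\ge1$ we prove by induction that, in the algebra $H^{n-1-2k}(S^2)$,
$$v^{1-k}\phi_k\to\gamma_k,\qquad v^{1-k}T\phi_k\to0,\qquad \gamma_k=\Phi_*^{(k)}(0)H_\infty+O(|H_\infty|^2).$$
For $k=1$ this follows from (8.2), (8.3) and (6.3).

Let $k\ge2$. Apply $Y^{k-1}$ to the equation in the form (2.1), and set $y=0$:
$$2T\phi_k+\big(k(k-1)+\Delta\big)\phi_{k-1}=Y^{k-1}\mathcal N+O(v^{k-3}).$$
In the variables of (6.5), $Y^{k-1}\mathcal N$ is a sum of terms
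$$(\partial_y^i\partial_q^{\,j}\partial_{\tilde w}^{\,l}\mathcal N)\ \prod_{t=1}^jY^{a_t}q\ \prod_{t=1}^l\phi_{1+b_t},\qquad a_t,b_t\ge1,\quad i+\sum a_t+\sum b_t=k-1 .$$
There are three cases.

* If $i+j\ge2$, the term is $O(v^{k-3})$ by the induction hypothesis.
* If $i+j=1$, the term divided by $v^{k-2}$ has a limit of size $O(|H_\infty|^2)$. Indeed, terms containing a factor $T\phi_{a_t}$ have limit zero. In the others, the coefficient converges to a derivative of $A$ or $B$ at $\gamma_1$.
* If $i=j=0$, then by (N1) and (N2) the coefficient has norm $O(\varpi)$, where
$$\varpi(v)=\|T\phi_0\|_{H^{n-3}}+\|\Omega\phi_0\|_{H^{n-3}}+\|\phi_0\|_{H^{n-3}}^2 .$$

The function $\varpi$ tends to zero and is integrable in $v$. This follows from (4.3), (6.4), (8.4) and the constancy of $\gamma_0$. Thus, for some $\Gamma_k=O(|H_\infty|^2)$ independent of $v$,
$$2T\phi_k=v^{k-2}\big(-(k(k-1)+\Delta)\gamma_{k-1}+\Gamma_k+o(1)\big)+O\big(\varpi\,(\|\phi_k\|+v^{k-1})\big).$$
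Gronwall's inequality gives $\|\phi_k\|=O(v^{k-1})$. The last term and its integral in $v$ are then both $o(v^{k-1})$. So the claimed limits exist, and
$$2(k-1)\gamma_k=-(k(k-1)+\Delta)\gamma_{k-1}+\Gamma_k .$$
This gives $\gamma_k=-\frac k2\gamma_{k-1}+O(|H_\infty|^2)$, which matches $\Phi_*^{(k)}(0)=(-1)^{k-1}2^{1-k}k!$. Theorem 1 is proved. ∎

## 9. Proof of Theorem 2

**(a)** On the horizon, $2T\phi_1+\Delta\phi=\mathcal N$. By hypothesis $q\to0$, $\Delta\phi\to0$ and $\phi_1\to\gamma_1$. Hence $T\phi_1$ has a limit, which must be zero. This means that $\mathcal N$ vanishes at $y=0$, $q=0$, $w=\gamma_1(\omega)$.

Given $\lambda\in\mathbb R^d$, take data of size $O(\varepsilon)$ with $H(1)=\varepsilon\lambda$. Then $\gamma_1=\varepsilon\lambda+O(\varepsilon^2)$. If the Taylor series of $\mathcal N|_{y=0,q=0}$ in $w$ had a lowest nonzero homogeneous part at some $\omega$, that part would vanish at every $\lambda$, which is impossible. Analyticity now gives (N1).

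Expansion (6.5) therefore holds, and on the horizon
$$2T\phi_1=-\Delta\phi+B_1(\phi_1)\Omega\phi+B_0(\phi_1)\phi+R_0(\phi_1)T\phi+O(v^{-2}).$$
In particular $T\phi_1=O(1/v)$, so $R_0T\phi=T(R_0\phi)+O(v^{-2})$. Interpolating between conclusions 1 and 4 shows that $v\Omega\phi\to0$ and $v\Delta\phi\to0$. Hence
$$T(2\phi_1-R_0\phi)=v^{-1}\big(B_0(\gamma_1)\gamma_0+o(1)\big).$$
Since $2\phi_1-R_0\phi$ is bounded, $B_0(\gamma_1)\gamma_0=0$.

If $d=1$, take $\lambda=1$, so that $\gamma_0\ne0$. For each $\omega$, the analytic function $B_0$ then has zeros $\varepsilon+O(\varepsilon^2)$ accumulating at $0$. So $B_0=0$.

**(b)** The case $\sigma=0$ is the example of [2]. Suppose a global solution exists, and put $\Xi=\mu^2Y\bar\phi$. Parametrize the integral curves of $K$ by $y$. For small $y$, (2.1) and Jensen's inequality give
$$\frac{d\Xi}{dy}=2\mu\bar\phi+\overline{\mathcal N}\ge2\mu\bar\phi+cy^\sigma(\bar\phi^2+y^{-4}\Xi^2)\ge cy^{\sigma-4}\Xi^2-Cy^{2-\sigma}.$$
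Start at $\tau=1$ and $y=y_0$, with $y_0$ so small that $\Xi(y_0)\ge\frac12H(1)y_0^2$. The curve reaches $y=2y_0$ in finite time.

On this segment, as long as $\Xi\ge\Xi(y_0)$, the positive term is at least $c'H(1)^2y_0^\sigma$. Since $\sigma<1$, it dominates $Cy^{2-\sigma}$ when $y_0$ is small. So $\Xi$ increases, and $d\Xi/dy\ge c''y_0^{\sigma-4}\Xi^2$ on the whole segment. Integrating gives
$$\frac2{H(1)y_0^2}\ge\frac1{\Xi(y_0)}\ge c''y_0^{\sigma-3},$$
which is false for small $y_0$.

**(c)** Here $A=B_1=0$ and $B_0(w)=w$, and $H^+$ is conserved. Regard $H$ as a function of $s$, and let $m(s)=\varepsilon+\sup_{s'\le s}|H(s')|$. By §6, the solution continues and Proposition 7 holds as long as $|H|\le\kappa_1$, for $\kappa_1$ small.

Lemma 5, (6.7) and (6.8) give, for some $\eta>0$,
$$\int_{s-1}^s\|\Phi^\circ\|_W^2\lesssim m(s)^4+m(s)^2e^{-2\eta s}.$$
At $z=0$ we have $2H'=\overline{w\Phi}+v\bar{\mathcal E}$. By (5.1), $|\overline{w\Phi}+2H^2|\lesssim m\|\Phi^\circ\|_W$. Therefore
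$$\int_{s-1}^s|H'+H^2|\lesssim m(s)^2\big(m(s)+e^{-\eta s}\big). \tag{9.1}$$

Write the initial charge as $-c_0\varepsilon$, and put $C_0=2+2/c_0$. Fix a large $s_1$, and let $\xi_j=-H(s_1+j)$. For small $\varepsilon$, we have $H=-c_0\varepsilon+O(\varepsilon^2)$ up to time $s_1$. So $\xi_0\ge c_0\varepsilon/2$ and $m(s_1)\le C_0\xi_0$.

Suppose that $\xi_j\ge\xi_0$ and $m(s_1+j)\le C_0\xi_j$. On $[s_1+j,s_1+j+1]$, as long as $|H|\le\kappa_1$, (9.1) gives first $m\le2C_0\xi_j$, and then $H=-\xi_j+O(\xi_j^2)$. If this lasts for the whole interval, then, for $\kappa_1$ small and $s_1$ large in terms of $c_0$, (9.1) gives
$$\tfrac12\xi_j^2\le\xi_{j+1}-\xi_j\le2\xi_j^2 .$$
Also $m(s_1+j+1)\le\max(C_0\xi_j,\ \varepsilon+2\xi_j)\le C_0\xi_{j+1}$, so the induction continues.

Thus $1/\xi_j$ decreases by an amount between $\frac14$ and $2$ at each step, until $|H|$ reaches $\kappa_1$. This happens at a time $s=\log v\simeq1/\varepsilon$. ∎

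## References

1. S. Aretakis, *Stability and instability of extreme Reissner–Nordström black hole spacetimes for linear scalar perturbations I, II*, Comm. Math. Phys. 307 (2011); Ann. Henri Poincaré 12 (2011).
2. S. Aretakis, *Nonlinear instability of scalar fields on extremal black holes*, Phys. Rev. D 87 (2013), arXiv:1304.4616.
3. Y. Angelopoulos, *Global spherically symmetric solutions of non-linear wave equations with null condition on extremal Reissner–Nordström spacetimes*, IMRN (2016), arXiv:1408.4478.
4. Y. Angelopoulos, S. Aretakis, D. Gajic, *Late-time asymptotics for the wave equation on extremal Reissner–Nordström backgrounds*, arXiv:1807.03802.
5. Y. Angelopoulos, S. Aretakis, D. Gajic, *Asymptotic blow-up for a class of semilinear wave equations on extremal Reissner–Nordström spacetimes*, arXiv:1612.01562.
6. Y. Angelopoulos, S. Aretakis, D. Gajic, *Nonlinear scalar perturbations of extremal Reissner–Nordström spacetimes*, Ann. PDE (2020), arXiv:1908.00115.
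7. Y. Angelopoulos, R. Unger, *Semilinear wave equations on extremal Reissner–Nordström black holes revisited*, arXiv:2502.00210.
8. W. Couch, R. Torrence, *Conformal invariance under spatial inversion of extreme Reissner–Nordström black holes*, Gen. Rel. Grav. 16 (1984).
9. S. Gralla, P. Zimmerman, *Scaling and universality in extremal black hole perturbations*, arXiv:1804.04753.
10. M. Dafermos, I. Rodnianski, *A new physical-space approach to decay for the wave equation with applications to black hole spacetimes*, XVIth International Congress on Mathematical Physics (2010).
11. M. Dafermos, G. Holzegel, I. Rodnianski, M. Taylor, *Quasilinear wave equations on asymptotically flat spacetimes with applications to Kerr black holes*, arXiv:2212.14093.
12. L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.
13. G. Holzegel, G. Mavrogiannis, R. Velozo Ruiz, *A note on integrated local energy decay estimates for spherically symmetric black hole spacetimes*, arXiv:2403.02533.
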